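\documentclass{amsart}
\usepackage{amssymb,enumerate,fullpage}

\newcommand{\No}{\mathbf{No}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fD}{\mathfrak D}
\newcommand{\fE}{\mathfrak E}
\newcommand{\fL}{\mathfrak L}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fS}{\mathfrak S}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ot}{\operatorname{ot}}
\newcommand{\lev}{\operatorname{lev}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\preceq}{\preccurlyeq}
\renewcommand{\succeq}{\succcurlyeq}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
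\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{fact}{Fact}[section]
\newtheorem*{openquestion}{Open Question}

\title{Surreal Differential Fields Below an Epsilon Number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In~\cite{vdDE}, the set $\No(\lambda)$ of surreal numbers born before day $\lambda$ was shown to be an elementary exponential subfield of $\No$ precisely when $\lambda$ is an epsilon number. For the derivation of Berarducci and Mantova, the corresponding conclusion was obtained in~\cite{Avv} when $\lambda$ is an uncountable cardinal. Here the remaining cases are settled: $\No(\lambda)$ is an elementary differential subfield of $\No$ if and only if $\lambda$ is an epsilon number. Consequently, if the coefficients of a nontrivial algebraic differential equation are born before an epsilon number, then so are all of its surreal solutions. In particular, $\No(\eps_0)$ has the same first order theory as the differential field of transseries. The proof makes use of a quantitative form of Ehrlich and Kaplan's analysis of logarithmic paths over initial subspaces of $\No$.
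\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Conway's ordered field $\No$ of surreal numbers~\cite{CO} is created in stages, each of its members $x$ having an ordinal \emph{birthday}, or tree-rank, $\rho(x)$. The sets
\[
\No(\lambda)\ :=\ \{x\in\No:\rho(x)<\lambda\}
\]
are its most natural initial subtrees, and a basic problem is to determine the stages $\lambda$ at which they already have the structure of the whole. For the field operations and the Kruskal--Gonshor exponential~\cite{GO}, this was done by van den Dries and Ehrlich~\cite{vdDE}. Recall that $\lambda$ is an \emph{epsilon number} if $\omega^\lambda=\lambda$.

\begin{proposition}\label{vdDE}
$\No(\lambda)$ is a subfield of $\No$ if and only if $\lambda$ is an epsilon number. In that case it is an elementary substructure of the exponential field $(\No,\exp)$.
\end{proposition}

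Berarducci and Mantova~\cite{BM} later equipped $\No$ with a derivation $\partial$, for which $\omega$ plays the part of the independent variable. Aschenbrenner, van den Dries and van der Hoeven~\cite{Avv} then proved:

\begin{proposition}\label{Avv}
The ordered valued differential field $\No$ is elementarily equivalent to the field $\T$ of transseries. If $\kappa$ is an uncountable cardinal, then $\No(\kappa)$ is an elementary substructure of it.
\end{proposition}

This leaves open what happens at the other epsilon numbers, which include all the countable ones. The criterion from~\cite{ADH} that underlies Proposition~\ref{Avv} concerns unions of full Hahn fields, and it cannot be applied to $\No(\eps_0)$, since even $\R((\omega^{\mathbb Q}))$ has members of arbitrarily large countable birthday. The closest further work known to us is that of Bournez and Guilmant~\cite{BG}. They bound the lengths of derivatives and antiderivatives, and obtain fields of surreal numbers closed under $\exp$, $\log$, differentiation and integration, including one that uses the ordinals up to $\eps_\omega$. We treat arbitrary algebraic differential equations and every epsilon number.

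\begin{theorem}\label{main}
$\No(\lambda)$ is an elementary substructure of the ordered valued differential field $\No$ if and only if $\lambda$ is an epsilon number.
\end{theorem}

\begin{corollary}\label{maincor}
Let $\eps$ be an epsilon number and let $P$ be a nonzero differential polynomial with coefficients in $\No(\eps)$. Then every zero of $P$ in $\No$ has birthday less than $\eps$.
\end{corollary}

Thus $\No(\eps_0)\equiv\T$, and every surreal number that is differentially algebraic over $\R$ is born before day $\eps_0$.

Our starting point is an idea of Ehrlich and Kaplan~\cite[Lemma 7.3]{EK2}, which descends from work of Ressayre~\cite{R} and Schmeling~\cite{SC}. Take a simplest new monomial over an initial logarithmic subspace of $\No$, and repeatedly pass to the logarithm and discard the part that is already known. What remains at each step is, up to sign, a single monomial, and it is again simplest. Ehrlich and Kaplan use this to construct initial embeddings. After the preliminaries in \S\ref{sec:P1}--\S\ref{sec:P2}, we use it in \S\ref{sec:paths} to confine all the iterated logarithms of a number to one group of monomials of bounded birthday, and to rank them. In \S\ref{sec:der} and \S\ref{sec:lin}, this is shown to limit the effect of differentiation and integration on the length of a series. In \S\ref{sec:ade}, a solution lying outside $\No(\eps)$ is replaced, as in~\cite{EK2}, by its development over the smaller field, and the development is shown to be too short to lie outside it.

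The rank in \S\ref{sec:paths} serves the same purpose as the nested truncation rank of~\cite{BM}, and the estimates in \S\ref{sec:der} overlap with those in~\cite{BG}. The device of trapping the support of a solution in a monoid is familiar from Grigoriev and Singer~\cite{GS}, and multiplicatively closed ordinals are used for similar bookkeeping by Berarducci and Mamino~\cite{BMa}. The results we need from~\cite{ADH} are collected in \S\ref{sec:P2}. We work in NBG, and throughout the paper $\eps$ is a fixed epsilon number.

\section{Preliminaries I: supports and their order types}\label{sec:P1}

We write $x\leq_s y$ if $x$ is equal to or simpler than $y$. A subclass of $\No$ is \textbf{initial} if it contains the predecessors of its members. If $S$ is an initial set and $t$ is the simplest element realizing a given cut in $S$, then $S\cup\{t\}$ is initial.

The \textbf{monomials} are the numbers $\omega^y$. Every $y\in\No[i]$ is a series $\sum y_\fm\fm$ with complex coefficients whose \textbf{support} $\supp y$ is \textbf{well-based}, that is, well-ordered by the reverse of the usual ordering. The order type of a well-based set $\fA$ under the reverse ordering is written $\ot\fA$. The \textbf{truncations} of $y$ are the initial parts of its series, and $y_{\succ\fm}$ is the sum of the terms whose monomials exceed $\fm$. The relations $\prec$, $\preceq$ and $\asymp$ compare largest monomials. For a group $\fM$ of monomials, $\R((\fM))$ and $\C((\fM))$ are the fields of all series supported in $\fM$.

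\begin{fact}[\cite{GO}, Chapters 5 and 6; \cite{vdDE}, \S4; \cite{EK1}, Theorem 5.1; \cite{EK2}, Lemma 2.1]\label{birth}
Let $x=\sum_{\alpha<\beta}r_\alpha\omega^{y_\alpha}\in\No$ be in normal form.
\begin{enumerate}[(i)]
\item $\beta\leq\rho(x)$ and $\rho(y_\alpha)\leq\rho(x)$ for all $\alpha$. If $\rho(y_\alpha)\leq\nu$ for all $\alpha$, then $\rho(x)\leq\omega^{\nu+1}\beta$.
\item If $z=\sum_{\alpha<\sigma}r_\alpha\omega^{y_\alpha}$ with $\sigma<\beta$, then $z\leq_s x$ and $z\pm\omega^{y_\sigma}\leq_s x$, the sign being that of $r_\sigma$.
\item If $S$ is an initial set, then the group $\R((\omega^S))$ of all numbers with exponents in $S$ is initial.
\end{enumerate}
\end{fact}

Gonshor's increasing bijection $h:\No\to\No^{>0}$ is given by
\[
h(s)\ =\ \big\{0,\,h(s^L)\,\big|\,h(s^R),\,\tfrac1k\omega^s\big\},
\]
where $s^L$ and $s^R$ range over the left and right predecessors of $s$, and $k$ over the positive integers. In particular, $h(s)\prec\omega^s$. The infinite monomials are the numbers $\fn_s:=\omega^{h(s)}$, and by~\cite[Chapter 10]{GO},
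\begin{equation}\label{log}
\log\omega^\gamma\ =\ \sum_\alpha r_\alpha\fn_{s_\alpha}\qquad\text{whenever}\qquad\gamma\ =\ \sum_\alpha r_\alpha\omega^{s_\alpha}.
\end{equation}
For an ordinal $\gamma$, put $\ell_\gamma:=\omega^{\omega^{-\gamma}}$. Then $\log\ell_\gamma=\ell_{\gamma+1}=\fn_{-\gamma}$. For a monomial $\fm\neq1$, let $\fn(\fm)$ be the largest monomial of $\log\fm$, and put $\fn(1):=1$.

\subsection{Levels}
The ordinals $\Omega_\xi:=\omega^{\omega^\xi}$ are closed under the natural sum $\oplus$ and the natural product $\otimes$, and $\Omega_\xi<\eps$ whenever $\xi<\eps$. The \textbf{level} $\lev\fA$ of a well-based set $\fA$ is the least $\xi$ with $\ot\fA<\Omega_\xi$. The level of a series, or of a finite tuple of series, is that of the union of the supports.

\begin{fact}\label{ord}\
\begin{enumerate}[(i)]
\item If $\fA$ and $\fA'$ are well-based, then so are $\fA\cup\fA'$ and $\fA\fA'$, with order types at most $\ot\fA\oplus\ot\fA'$ and $\ot\fA\otimes\ot\fA'$. Hence sums and products do not raise levels.
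\item If $\{\fm\in\fA:\fm\succeq\fm_0\}$ is well-based of level at most $\xi$ for each $\fm_0\in\fA$, then $\fA$ is well-based and $\ot\fA\leq\Omega_\xi$.
\item If $\fS$ is a well-based set of infinitesimal monomials with $\ot\fS=\alpha$, then the monoid $\fS^*$ it generates is well-based and $\ot\fS^*\leq\omega^{\omega\alpha}$.
\end{enumerate}
\end{fact}

Item (i) is due to Carruth~\cite{Ca}, item (ii) is immediate, and item (iii) is in~\cite{vdDE} and its erratum.

\section{Preliminaries II: the derivation}\label{sec:P2}

A \textbf{path} is a finite sequence $(\fn_0,\ldots,\fn_k)$ of infinite monomials with $\fn_{j+1}\in\supp\log\fn_j$ for $j<k$. A positive infinite number is \textbf{log-atomic} if it and all its iterated logarithms $\log_k$ are monomials.

\begin{fact}[\cite{BM}, \S6; see also \cite{Avv}]\label{BM}
The derivation $\partial$ makes $\No$ an $H$-field with constant field $\R$. It commutes with infinite sums and satisfies $\partial\exp y=(\exp y)\partial y$. Moreover:
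\begin{enumerate}[(i)]
\item If $\fn$ is log-atomic and $\gamma$ is the least ordinal with $\ell_\gamma<\log_k\fn$ for all $k$, then
\[
\partial\fn\ =\ \exp\Big(\sum_{k\geq1}\log_k\fn-\sum_{\beta<\gamma}\ell_{\beta+1}\Big).
\]
In particular, $\partial\ell_\mu=\exp\big(-\sum_{\beta<\mu}\ell_{\beta+1}\big)$ for each limit ordinal $\mu$.
\item If $\fn$ is any infinite monomial, then each member of $\supp\partial\fn$ has the form $\fn_0\cdots\fn_{k-1}\partial\fn_k$, where $(\fn_0,\ldots,\fn_k)$ is a path, $\fn_0=\fn$, and $\fn_k$ is log-atomic.
\end{enumerate}
\end{fact}

We extend $\partial$ to $\No[i]$ by $\partial i=0$. Nonzero series $y,z\not\asymp1$ with the same largest term have derivatives with the same largest term.

Let $F$ be a differential subfield of $\No$ containing $\R$, or the result of adjoining $i$ to one. It is a differential-valued field of $H$-type in the sense of~\cite{ADH}, whose terminology we follow. The field $F$ is \emph{grounded} if, among its elements $f\not\asymp0,1$, there is one for which $\log|f|$ is least with respect to $\preceq$. An element $\phi\in F$ is \emph{active} if $\phi\succeq\partial f/f$ for some $f\not\asymp0,1$ in $F$. A differential polynomial $Q$ over $F$ has \emph{Newton degree} $1$ if the following holds for all sufficiently small active $\phi$: when $Q$ is rewritten in terms of the derivation $\phi^{-1}\partial$, some coefficient of degree $1$ is $\succeq$ all coefficients and $\succ$ all coefficients of degree at least $2$. If every such $Q$ has a zero $y\preceq1$ in $F$, then $F$ is \emph{newtonian}. The \emph{complexity} of $Q$ consists of its order, its degree in the highest derivative, and its total degree, and complexities are compared lexicographically. The property of being \emph{$\omega$-free} enters only through the next two facts.

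\begin{fact}\label{ADH}\
\begin{enumerate}[(i)]
\item If $\partial F=F$ and $F$ is a directed union of grounded differential subfields containing its constants, then $F$ is $\omega$-free. If these subfields are also spherically complete, then $F$ is newtonian \textup{\cite[11.7.15 and 15.0.1]{ADH}}.
\item If $F$ is $\omega$-free, newtonian and algebraically closed, then every differential polynomial of positive degree over $F$ has a zero in $F$ \textup{\cite[14.5.3]{ADH}}.
\item The theory of $\omega$-free newtonian Liouville closed $H$-fields is model complete, and its models have no proper differentially algebraic $H$-field extensions with the same constants \textup{\cite[\S16.2 and 16.0.3]{ADH}}. The field $\No$ is such a model \textup{\cite{Avv}}.
\end{enumerate}
\end{fact}

\begin{fact}\label{minimal}
Let $F$ be $\omega$-free with divisible value group, and let $\widehat F$ be an $\omega$-free newtonian immediate extension of $F$. Let $P\neq0$ have least complexity among the differential polynomials over $F$ with a zero in $\widehat F\setminus F$, and let $a$ be such a zero. If $(a_\sigma)$ is a pseudocauchy sequence in $F$ with pseudolimit $a$ and no pseudolimit in $F$, then $P\big(a_\sigma+(a_{\sigma+1}-a_\sigma)Y\big)$ has Newton degree $1$ for all large $\sigma$.
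\end{fact}

This is~\cite[14.5.1]{ADH}, once $P$ is known to be a minimal differential polynomial of the sequence. To see that it is, note that $P$ lies in the set $Z(F,a)$ of~\cite[\S11.4]{ADH}. A member of $Z(F,a)$ of least complexity has a zero generating a proper immediate extension of $F$~\cite[11.4.8]{ADH}. That extension is differentially algebraic, so it embeds into the newtonization of $F$, and hence into $\widehat F$~\cite[\S14.5]{ADH}. Thus $P$ has least complexity in $Z(F,a)$, and~\cite[11.4.13]{ADH} applies.

\section{Paths and birthdays}\label{sec:paths}

Each application of $\log$ may raise birthdays, while Fact~\ref{BM} involves paths of every finite length. In this section we obtain bounds that do not depend on the length of the path. The arguments are adapted from~\cite[\S7]{EK2}.

\begin{lemma}\label{simplest}
Let $S$ be an initial set and let $y=\{A\,|\,B\}$, where $A,B\subseteq\R((\omega^S))$.
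\begin{enumerate}[(i)]
\item Either $y\in\R((\omega^S))$, or $y=z\pm\omega^t$, where $z\in\R((\omega^S))$, the exponents of $z$ exceed $t$, and $S\cup\{t\}$ is an initial set properly containing $S$.
\item If each member of $A\cup B$ has fewer than $\beta$ terms, then $y$ has at most $\beta$ terms.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), suppose $y$ has a first exponent $t_0\notin S$, and let $z$ be the sum of the preceding terms. Let $t$ be the simplest element realizing the same cut in $S$ as $t_0$, and put $y':=z\pm\omega^t$, with the sign of $y-z$. Then $y$ and $y'$ realize the same cut in $\R((\omega^S))$, so $y\leq_s y'$. As $\R((\omega^{S\cup\{t\}}))$ is initial, it contains $y$, whence $t_0=t$. Fact~\ref{birth}(ii) now gives $y'\leq_s y$, so $y=y'$.

For (ii), suppose $y$ has more than $\beta$ terms, and let $y'$ be the sum of the first $\beta$. The series $y$ first differs from any given member of $A\cup B$ at a position below $\beta$. Hence $A<y'<B$, and $y\leq_s y'\leq_s y$, a contradiction.
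\end{proof}

By induction on $\rho(s)$, part (ii) shows that $h(s)$ has at most $2+\rho(s)$ terms.

\begin{proposition}\label{rank}
There is a continuous increasing chain of initial sets $S_\nu$, indexed by the ordinals, such that $\No(\nu)\subseteq S_\nu\subseteq\No(\omega\nu)$ and the following holds. If $s\in S_{\nu+1}\setminus S_\nu$, then either $h(s)\in\R((\omega^{S_\nu}))$, or $h(s)=z\pm\omega^t$, where $z\in\R((\omega^{S_\nu}))$ and $t\in S_{\nu+1}\setminus S_\nu$ is less than the exponents of $z$.
\end{proposition}
\begin{proof}
Put $S_0:=\varnothing$ and take unions at limits. Suppose $S_\nu$ has been constructed, so that $h(S_\nu)\subseteq\R((\omega^{S_\nu}))$. Let $s_0\notin S_\nu$ have birthday $\nu$. Then $S_\nu\cup\{s_0\}$ is initial.

Suppose we have $s_0>\cdots>s_k$ outside $S_\nu$ such that $S':=S_\nu\cup\{s_0,\ldots,s_k\}$ is initial and $h(s_j)\in\R((\omega^{S'}))$ for $j<k$. All the options in the definition of $h(s_k)$ lie in $\R((\omega^{S'}))$. Since $h(s_k)\prec\omega^{s_k}$, none of $s_0,\ldots,s_k$ is an exponent of $h(s_k)$. By Lemma~\ref{simplest}(i), there are thus two possibilities. If $h(s_k)\in\R((\omega^{S_\nu}))$, we stop. Otherwise $h(s_k)=z\pm\omega^{s_{k+1}}$, where $z\in\R((\omega^{S_\nu}))$, $s_{k+1}\notin S'$, $s_{k+1}<s_k$, and $S'\cup\{s_{k+1}\}$ is initial, and we continue.

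Let $S_{\nu+1}$ be the union of $S_\nu$ with all the sequences so obtained. It is initial and contains $\No(\nu+1)$. Since $S_\nu\cup\{s_0,\ldots,s_k\}$ is initial for each $k$, induction gives $\rho(s_k)\leq\omega\nu+k$. Hence $S_{\nu+1}\subseteq\No(\omega(\nu+1))$.
\end{proof}

The \textbf{rank} of $\fn_s$ is the ordinal $\nu$ with $s\in S_{\nu+1}\setminus S_\nu$. By~\eqref{log}, if $\fn$ has rank $\nu$, then all the monomials of $\log\fn$ have rank less than $\nu$, except that there may be a last one of rank $\nu$.

Henceforth $\mu$ ranges over the ordinals $\Omega_\xi$ with $1\leq\xi<\eps$. These are cofinal in $\eps$ and satisfy $\omega\mu=\mu$, so $S_\mu=\No(\mu)$. Put
\[
\fL_\mu\ :=\ \{\fn_s:\rho(s)<\mu\},\qquad
\fM_\mu\ :=\ \{\exp y:\ y\in\No,\ \supp y\subseteq\fL_\mu,\ \ot\supp y<\mu\omega\}.
\]
Then $\fL_\mu$ is the set of infinite monomials of rank less than $\mu$, and $\fM_\mu$ is a divisible group of monomials. If $\fn\in\fL_\mu$, then $\log\fn$ has fewer than $\mu$ terms, all with monomials in $\fL_\mu$. In particular, $\fL_\mu\subseteq\fM_\mu$. We also put
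\[
K\ :=\ \No(\eps),\qquad\widehat K\ :=\ \bigcup_\mu\R((\fM_\mu)),\qquad E\ :=\ K[i],\qquad\widehat E\ :=\ \widehat K[i].
\]

\begin{corollary}\label{describe}
$K$ consists of the members of $\widehat K$ having fewer than $\eps$ terms, and likewise for $E$ and $\widehat E$. In particular, these are immediate extensions.
\end{corollary}
\begin{proof}
If $\rho(x)<\mu$, then $x$ has fewer than $\mu$ terms, and by Fact~\ref{birth}(i) and~\eqref{log} its monomials lie in $\fM_\mu$. Conversely, if $\omega^\gamma\in\fM_\mu$, then $\rho(\gamma)\leq\nu:=\omega^{\mu+1}\mu\omega$. A member of $\R((\fM_\mu))$ with $\beta<\eps$ terms therefore has birthday at most $\omega^{\nu+1}\beta<\eps$.
\end{proof}

\section{Derivatives}\label{sec:der}

In this section $\mu$ is fixed. We replace $\partial$ by a multiple better suited to $\fM_\mu$. Put
\[
\vartheta\ =\ \vartheta_\mu\ :=\ \partial\ell_\mu\ \in\ \fM_\mu,\qquad\delta\ :=\ \vartheta^{-1}\partial,\qquad\fm^\dagger\ :=\ \delta\fm/\fm .
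\]
For $\fn\in\fL_\mu$, let $\fD(\fn)$ be the set of monomials $\fn_0\cdots\fn_{k-1}\delta\fn_k$, where $(\fn_0,\ldots,\fn_k)$ is a path from $\fn$ to a log-atomic number. For $\fm\in\fM_\mu$, let $\fE(\fm)$ be the union of the sets $\fD(\fn)$ with $\fn\in\supp\log\fm$. Then $\fD(\fn)=\fn\,\fE(\fn)$, and $\supp\fm^\dagger\subseteq\fE(\fm)$ by Fact~\ref{BM}.

\begin{lemma}\label{size}
If $\fn\in\fL_\mu$ and $\fd\in\fD(\fn)$, then $\fd\in\fM_\mu$ and $\fn\prec\fd\prec\fn^2$. If $\fm\in\fM_\mu$ and $\fm\neq1$, then $1\prec\fd\prec\fn(\fm)^2$ for all $\fd\in\fE(\fm)$, and $\fm^\dagger\succ\fn(\fm)$.
\end{lemma}
\begin{proof}
First let $\fn=\fn_s$ be log-atomic, with $\nu:=\rho(s)<\mu$. Then $\fn\geq\fn_{-\nu}=\ell_{\nu+1}$, so the ordinal $\gamma$ in Fact~\ref{BM}(i) is at most $\nu+\omega<\mu$. Hence
\[
\log\delta\fn\ =\ \sum_{k\geq1}\log_k\fn+\sum_{\gamma\leq\beta<\mu}\ell_{\beta+1}.
\]
This series has $\mu$ terms, all in $\fL_\mu$, and its largest term is $\log\fn$. So the first assertion holds for $\fn$. It follows in general, since $\log\fn_{j+1}\prec\log\fn_j$ along a path. For the last inequality, note that $\fm^\dagger=\delta\log\fm\asymp\delta\fn(\fm)$.
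\end{proof}

Thus $\log\fd\prec\log\fm$ for $\fd\in\fE(\fm)$. In particular, $\C((\fM_\mu))$ is closed under $\delta$, and $\delta\fm\prec\fm^{1/2}$ if $\fm\prec1$.

\begin{lemma}\label{union}
Let $\xi\geq1$ and $\theta<\Omega_\xi$. Let $\fA\subseteq\fM_\mu$ be well-based of level at most $\xi$, and suppose that for each $\fm\in\fA$ the set $\fE(\fm)$ is well-based of order type at most $\theta$. Then $\bigcup_{\fm\in\fA}\fm\,\fE(\fm)$ is well-based of level at most $\xi$.
\end{lemma}
\begin{proof}
Let $(\fm_\sigma)_{\sigma<\alpha}$ be the decreasing enumeration of $\fA$, and put $U_\tau:=\bigcup_{\sigma<\tau}\fm_\sigma\fE(\f m_\sigma)$. Suppose $\fm\prec\fm_\sigma$ and $\fd\in\fE(\fm)\setminus\fE(\fm_\sigma)$. Then $\fd\in\fD(\fn)$ for some $\fn$ that occurs in $\log\fm$ but not in $\log\fm_\sigma$. So $\log(\fm_\sigma/\fm)\succeq\fn\succ\log\fd$, and $\fm\fd\prec\fm_\sigma$. It follows that for $\sigma<\tau$,
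\[
\{\fm\in U_\tau:\fm\succeq\fm_\sigma\}\ \subseteq\ U_\sigma\cup\fA\,\fE(\fm_\sigma).
\]
The sets on the left exhaust $U_\tau$ as $\sigma$ varies. Take $\eta$ with $\alpha\otimes\theta<\omega^\eta<\Omega_\xi$. By induction on $\tau$ and Fact~\ref{ord}(i), $U_\tau$ is well-based with $\ot U_\tau\leq\omega^\eta\tau$. Finally, $\omega^\eta\alpha<\Omega_\xi$.
\end{proof}

\begin{proposition}\label{derivative}
There is an ordinal $\xi_\mu<\eps$ such that:
\begin{enumerate}[(i)]
\item $\lev\delta y\leq\max(\lev y,\xi_\mu)$ for all $y\in\C((\fM_\mu))$;
\item if $\fm,\fh\in\fM_\mu$ and $g:=\fm^\dagger-i\fh^\dagger\neq0$, then $\lev g^{-1}\leq\xi_\mu$.
\end{enumerate}
In particular, $K$ and $E$ are closed under $\partial$.
\end{proposition}
\begin{proof}
We show by induction on $\nu<\mu$ that if $\fn$ has rank $\nu$, then $\fD(\fn)$ is well-based of level at most $\mu+2\nu+2$. Put $\fn_0:=\fn$, and let $\fn_{k+1}$ be the monomial of rank $\nu$ in $\log\fn_k$, for as long as there is one. Let $\fA_k$ be the set of the other monomials of $\log\fn_k$. These have rank less than $\nu$, so by the induction hypothesis and Lemma~\ref{union}, the set
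\[
V_k\ :=\ \fn_0\cdots\fn_k\bigcup_{\fm\in\fA_k}\fD(\fm)
\]
has level at most $\mu+2\nu+1$. If the sequence $(\fn_k)$ stops or reaches a log-atomic number, then $\fD(\fn)$ is the union of finitely many $V_k$ and at most one further monomial, and we are done.

Otherwise $\fD(\fn)=\bigcup_kV_k$. Let $\fm\in\fA_k$. Then $\fm\succ\fn_{k+1}$, and $\fn_{k+2}$ occurs in $\log\fn_{k+1}$ but, having rank $\nu$, not in $\log\fm$. So $\log(\fm/\fn_{k+1})\succeq\fn_{k+2}$, whence $\fm\succ\fn_{k+1}\fn_{k+2}^2$. For $j\geq k+2$ we have $V_j\subseteq\fn_0\cdots\fn_{k+1}\fD(\fn_{k+2})$. By Lemma~\ref{size}, every member of $V_k$ therefore exceeds every member of $V_j$. Fact~\ref{ord}(ii) now completes the induction.

Thus $\lev\fD(\fn)\leq\mu+\mu$ for all $\fn\in\fL_\mu$. Lemma~\ref{union}, applied to $\supp\log\fm$, gives $\lev\fE(\fm)\leq\mu+\mu+1$ for all $\fm\in\fM_\mu$. Applied to $\supp y$, it then gives (i) for any $\xi_\mu\geq\mu+\mu+2$. In (ii) we have $\ot\supp g<\Omega_{\mu+\mu+1}$, so Fact~\ref{ord}(iii) bounds the level of $g^{-1}$ by an ordinal less than $\eps$ that depends only on $\mu$. The last assertion follows from (i) and Corollary~\ref{describe}.
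\end{proof}

\section{Linear differential equations}\label{sec:lin}

For a monomial $\fn\succeq1$, let $\Delta(\fn):=\{\fd\in\fM_\mu:\log\fd\preceq\log\fn\}$, a convex subgroup of $\fM_\mu$. Given $\fh\in\fM_\mu$, the \textbf{$\fh$-block} of $\fm\in\fM_\mu$ is the coset
\[
\fm\,\Delta(\fn),\qquad\text{where }\fn\ :=\ \max\big(\fn(\fm),\fn(\fh)\big).
\]
All the members of this coset give rise to the same $\fn$, so the $\fh$-blocks partition $\fM_\mu$ into convex sets. By Lemma~\ref{size}, the operator $\delta-i\fh^\dagger$ sends a series supported in an $\fh$-block to a series supported in the same $\fh$-block. The $1$-blocks are simply called \textbf{blocks}. The block of $1$ is $\{1\}$.

\begin{lemma}\label{integral}
Let $\fh\in\fM_\mu$ and $f\in\C((\fM_\mu))$. If $\fh=1$, assume that $f$ has no constant term. Then the equation $\delta y-i\fh^\dagger y=f$ has a solution $y\in\C((\fM_\mu))$, which is unique except for its constant term when $\fh=1$, and
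\[
\lev y\ \leq\ \max(\lev f,\xi_\mu)+1.
\]
\end{lemma}
\begin{proof}
The equation may be solved on each $\fh$-block $\fm\Delta(\fn)$ separately, and we may assume $\fn\succ1$. Let $\fm f_0$ be the part of $f$ supported there, and write the corresponding part of $y$ as $\fm u$. The equation becomes
\[
gu+\delta u\ =\ f_0,\qquad g\ :=\ \fm^\dagger-i\fh^\dagger\ \in\ \C((\Delta(\fn))).
\]
By Lemma~\ref{size}, $g\succ\fn$, whereas $\fd^\dagger\prec(\log\fn)^2\prec\fn^{1/2}$ for all $\fd\in\Delta(\fn)$. So $g^{-1}\delta v\prec\fn^{-1/2}v$ for all nonzero $v\in\C((\Delta(\fn)))$. The powers of $\fn^{-1/2}$ are coinitial in $\Delta(\fn)$. Hence the unique solution is
\[
u\ =\ \sum_{k\geq0}(-g^{-1}\delta)^k(g^{-1}f_0),
\]
and only finitely many summands contribute above any given member of $\Delta(\fn)$. By Proposition~\ref{derivative}, each summand has level at most $\xi:=\max(\lev f,\xi_\mu)$. Thus $\ot\supp u\leq\Omega_\xi$. Fewer than $\Omega_\xi$ of the $\fh$-blocks meet $\supp f$, so $\lev y\leq\xi+1$.
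\end{proof}

\begin{corollary}\label{omegafree}
Each of the fields $K$, $E$, $\widehat K$, $\widehat E$ is closed under integration and is $\omega$-free. Moreover, $K$ is Liouville closed, and $\widehat K$ and $\widehat E$ are newtonian.
\end{corollary}
\begin{proof}
The equation $\partial y=f$ is equivalent to $\delta y=f/\vartheta$, and $\delta\ell_\mu=1$. So the first assertion follows from Lemma~\ref{integral}, on taking real parts where necessary. By Proposition~\ref{vdDE}, $K$ is real closed and closed under $\exp$, so it is Liouville closed.

The Hahn field $\R((\fM_\mu\ell_\mu^{\R}))$ is closed under $\partial$. It is grounded, since $\log\ell_\mu\prec\log\fm$ for all $\fm\neq1$ in $\fM_\mu$. These fields form a chain with union $\widehat K$, and their intersections with $K$ are grounded differential fields with union $K$. The same holds after adjoining $i$. Now apply Fact~\ref{ADH}(i).
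\end{proof}

An operator $L\in E[\partial]$ of order $r$ \textbf{splits} if $L=c(\partial-g_1)\cdots(\partial-g_r)$ with $c,g_1,\ldots,g_r\in E$ and $c\neq0$.

\begin{corollary}\label{linear}
If $L$ splits and has order $r$, then for each $\mu$ there is a $\xi<\eps$ such that $\lev y\leq\max(\lev Ly,\xi)+r$ for all $y\in\C((\fM_\mu))$.
\end{corollary}
\begin{proof}
Write $g_j=\partial(G_j+iH_j+B_j)$, where $G_j,H_j\in K$ have only infinite monomials and $B_j\in E$ satisfies $B_j\preceq1$. Then $U_j:=\exp(G_j+B_j)$ lies in $E^\times$, and $\fh_j:=\exp H_j$ is a monomial of $K$. After increasing $\mu$, we may assume that $c$ and all $U_j$ and $\fh_j$ lie in $\C((\fM_\mu))$. Now
\[
(\partial-g_j)y\ =\ \vartheta U_j(\delta-i\fh_j^\dagger)(U_j^{-1}y).
\]
Take $\xi\geq\xi_\mu$ bounding the levels of $c^{-1}$ and all $U_j^{\pm1}$, and apply Lemma~\ref{integral} $r$ times.
\end{proof}

\section{Algebraic differential equations}\label{sec:ade}

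We will estimate a solution by cutting its series into consecutive pieces. The following lemma does the counting.

\begin{lemma}\label{count}
Let $y$ be a finite tuple of series whose monomials are covered by disjoint convex sets $B_\sigma$ $(\sigma<\beta)$, listed in decreasing order. Let $y_{<\sigma}$ be the part of $y$ supported in $\bigcup_{\tau<\sigma}B_\tau$. Suppose that $\beta,\xi<\eps$ and that for all $\sigma<\beta$,
\[
\lev y_{<\sigma+1}\ \leq\ \max(\lev y_{<\sigma},\xi)+\omega+1.
\]
Then $y$ has fewer than $\eps$ terms.
\end{lemma}
\begin{proof}
By induction, using Fact~\ref{ord}(ii) at limits, $\lev y_{<\sigma}\leq\xi+\omega\sigma+1$ for all $\sigma\leq\beta$.
\end{proof}

Let $\Delta$ be a convex subgroup of $\fM_\mu$, and let $\Delta^\dagger\subseteq\Delta$ be the convex subgroup generated by the monomials $\fn(\fm)$ with $\fm\in\Delta$. By Lemma~\ref{size}, $\delta$ preserves the set of series supported in any given coset of $\Delta^\dagger$ in $\Delta$. For $y\preceq1$ in $\C((\fM_\mu))$, let $\pi_\Delta y$ be the truncation of $y$ consisting of the terms with monomials in $\Delta$. Then $\pi_\Delta$ is a ring homomorphism that commutes with $\delta$. We put $E_\Delta:=E\cap\C((\Delta))$.

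A differential polynomial $Q$, written in terms of $\delta$, is \textbf{prepared} if $Q=Q_0+L+N$, where the constant term satisfies $Q_0\prec1$, the coefficients of the linear part $L$ are $\preceq1$ and not all $\prec1$, and the coefficients of the remaining part $N$ are $\prec1$. If $Q$ is prepared and $b\prec1$, then $Q(b+Y)$ is prepared, since all $\delta^jb$ are infinitesimal.

The next two lemmas deal with the cases $\Delta^\dagger\neq\Delta$ and $\Delta^\dagger=\Delta$.

\begin{lemma}\label{caseA}
Let $Q$ be a prepared differential polynomial over $E_\Delta$ of order $r$, and assume that every nonzero operator in $E[\partial]$ of order at most $r$ splits. Let $z\prec1$ be a zero of $Q$ in $\C((\Delta))$ with $\pi_{\Delta^\dagger}z\in E$. Then $z\in E$.
\end{lemma}
\begin{proof}
Replacing $z$ by $z-b$ and $Q$ by $Q(b+Y)$, where $b:=\pi_{\Delta^\dagger}z$, we may assume that all monomials of $z$ lie below $\Delta^\dagger$. Let $L_0\neq0$ be the result of applying $\pi_{\Delta^\dagger}$ to the coefficients of $L$, and put $R:=Q-L_0$. Let $B_\sigma$ $(\sigma<\beta)$ be the cosets of $\Delta^\dagger$ that meet $\supp z$, in decreasing order, and let $z_\sigma$ be the part of $z$ supported in $B_\sigma$.

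Each term of $R(z)-R(z_{<\sigma})$ has a factor $\delta^j(z-z_{<\sigma})$ and a second factor lying below $\Delta^\dagger$, all other factors being $\preceq1$. So this difference is supported below $B_\sigma$. Since $L_0$ preserves cosets and $L_0z=-R(z)$, we conclude that
\begin{equation}\label{rec}
L_0z_\sigma\ \text{ is the part of }-R(z_{<\sigma})\text{ supported in }B_\sigma.
\end{equation}

The $z_\sigma$ are linearly independent over $\C$, so $L_0z_\sigma=0$ for at most $r$ values of $\sigma$. Let $\fS$ consist of one monomial from each of the corresponding cosets, together with the monomials of the coefficients of $R$. Then $\fS$ is a well-based set of infinitesimals with $\ot\fS<\eps$. By~\eqref{rec} and induction on $\sigma$, every $B_\sigma$ meets $\fS^*$. Hence $\beta\leq\ot\fS^*<\eps$.

By~\eqref{rec}, Proposition~\ref{derivative}(i) and Corollary~\ref{linear}, there is a $\xi<\eps$, independent of $\sigma$, such that $\lev z_\sigma\leq\max(\lev z_{<\sigma},\xi)+r$. Lemma~\ref{count} now gives $z\in E$.
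\end{proof}

\begin{lemma}\label{caseB}
Suppose $\Delta^\dagger=\Delta\neq\{1\}$. Let $y$ be a finite tuple from $\C((\Delta))$ with $\delta y=F(y)$, where $F$ is a polynomial map with coefficients in $E_\Delta$. If the entries of $y_{\succ\fd}$ lie in $E$ for all $\fd\in\Delta$, then the entries of $y$ lie in $E$.
\end{lemma}
\begin{proof}
There is a $\fc\succ1$ in $\Delta$ such that the coefficients of $F(b+Y)-\delta b$ are $\prec\fc$ for every truncation $b$ of $y$. Since $\Delta^\dagger=\Delta$, some $\fm\in\Delta$ exceeds all powers of $\fc$, and there is a $\fd\prec1$ in $\Delta$ such that a power of $\fn(\fd)$ exceeds $\fm$. Then $\fn(\fd)\succ\fc^2$. Subtracting $y_{\succ\fd}$ from $y$, we may assume that $y\preceq\fd$ and that the coefficients of $F$ are $\prec\fc$. Let $\xi\geq\xi_\mu$ be an ordinal less than $\eps$ bounding their levels.

Let $\fm\preceq\fd$ be in $\Delta$ and put $\fn:=\fn(\fm)$, so $\fn\succ\fc^2$. Then
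\begin{equation}\label{approx}
\delta y-F(y_{\succ\fm})\ \prec\ \fc\fm\ \prec\ 1.
\end{equation}
In particular, $F(y_{\succ\fm})$ has no constant term, and Lemma~\ref{integral} provides a tuple $w$ without constant term such that $\delta w=F(y_{\succ\fm})$. Let $\fm'$ be the largest monomial of a nonzero entry of $y-w$. By~\eqref{approx} and Lemma~\ref{size}, $\fm'\fn(\fm')\prec\fc\fm$. We claim that $\fm'\preceq\fm\fn^{-1/2}$. Suppose not. If $\fm'$ is in the block of $\fm$, then $\fm'\fn(\fm')\succ\fm\fn^{1/2}\succ\fc\fm$. If it is above that block, then already $\fm'\succ\fc\fm$. Both are impossible, which proves the claim. So $y$ and $w$ agree above $\fm\fn^{-1/2}$, and
\begin{equation}\label{step}
\lev y_{\succ\fm\fn^{-1/2}}\ \leq\ \max(\lev y_{\succ\fm},\xi)+1.
\end{equation}

Let $B_\sigma$ $(\sigma<\beta)$ be the blocks that contain monomials of $y$, in decreasing order. Fix $\sigma$, let $\fm$ be the largest monomial of $y$ in $B_\sigma$, and put $\fn:=\fn(\fm)$. Then $y_{\succ\fm}=y_{<\sigma}$, and the monomials $\fm\fn^{-k/2}$ are coinitial in $B_\sigma$. Iterating~\eqref{step} and using Fact~\ref{ord}(ii) gives
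\[
\lev y_{<\sigma+1}\ \leq\ \max(\lev y_{<\sigma},\xi)+\omega+1.
\]

By Lemma~\ref{count}, it remains to show that $\beta<\eps$. Let $\fS$ be the set of all $\fs/\fc$, where $\fs$ is a monomial of a coefficient of $F$. This is a well-based set of infinitesimals with $\ot\fS<\eps$. We show by induction that each $B_\sigma$ meets $\fS^*$. With $\fm$ and $\fn$ as above, $\delta y$ has a monomial $\fm_*\succeq\fm\fn$ in $B_\sigma$, since $\delta$ preserves blocks. By~\eqref{approx}, $\fm_*$ occurs in $F(y_{<\sigma})$. Hence $\fm_*=\fs\fm_1\cdots\fm_k$, where $\fs/\fc\in\fS$ and the $\fm_j$ are monomials of $y_{<\sigma}$. By the induction hypothesis, there are $\fs_j\in\fS^*$ with $\fm_j/\fs_j\in\Delta(\fn(\fm_j))\subseteq\Delta(\fn)$. Since also $\fc\in\Delta(\fn)$, the monomial $(\fs/\fc)\fs_1\cdots\fs_k$ lies in $B_\sigma\cap\fS^*$. Thus $\beta\leq\ot\fS^*<\eps$.
\end{proof}

\begin{proposition}\label{closed}
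Every member of $\widehat E$ that is differentially algebraic over $E$ lies in $E$.
\end{proposition}
\begin{proof}
Suppose not. Let $P\neq0$ have least complexity among the differential polynomials over $E$ with a zero $a\in\widehat E\setminus E$, and let $r$ be its order.

We first note that every nonzero $L\in E[\partial]$ of order at most $r$ splits. Indeed, if $L$ has positive order, then its Riccati polynomial has order less than $r$ and, by Fact~\ref{ADH}(ii), a zero $g\in\widehat E$. By minimality, $g\in E$. So $L=L_1(\partial-g)$ with $L_1\in E[\partial]$, and we repeat the argument with $L_1$.

By Corollary~\ref{describe}, $a$ has at least $\eps$ terms. For $\sigma\leq\eps$, let $a_\sigma$ be the sum of the first $\sigma$ of them. Thus $a_\eps$ is the development of $a$ over $E$, and it does not lie in $E$. As $E$ is closed under truncation, the sequence $(a_\sigma)_{\sigma<\eps}$ has no pseudolimit in $E$. By Fact~\ref{minimal}, there is a $\sigma<\eps$ such that $P(a_\sigma+uY)$ has Newton degree $1$, where $u:=a_{\sigma+1}-a_\sigma$.

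The elements $\vartheta_\mu$ are active in $E$. They are also coinitial among the active elements, because $\partial\fm/\fm\succ\vartheta_\mu$ for $\fm\neq1$ in $\fM_\mu$. Take $\mu$ so large that $a$ and the coefficients of $P$ lie in $\C((\fM_\mu))$ and that $\vartheta_\mu$ witnesses the Newton degree. Rewrite $P(a_\sigma+u(1+Y))$ in terms of $\delta$ and divide by a suitable monomial. The result is a differential polynomial $Q$ over $E$, of the same complexity as $P$, with the zero
\[
z\ :=\ (a-a_{\sigma+1})/u\ \prec\ 1,\qquad z\in\C((\fM_\mu))\setminus E.
\]
Replacing $Y$ by $1+Y$ does not affect the conditions on the linear and nonlinear parts, and $Q_0=-L(z)-N(z)\prec1$. So $Q$ is prepared.

Let $\Delta$ be the convex subgroup of $\fM_\mu$ generated by the first $\eps$ monomials of $z$. Apply $\pi_\Delta$ to $z$ and to the coefficients of $Q$. The new $Q$ is prepared, hence nonzero, and its complexity has not increased. The new $z$ is a zero of it and still has at least $\eps$ terms. We may therefore assume that $z\in\C((\Delta))$ and that $Q$ is over $E_\Delta$. By minimality, $Q$ still has the complexity of $P$.

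\textbf{Case 1:} $\Delta^\dagger\neq\Delta$. Then one of the first $\eps$ monomials of $z$ lies below $\Delta^\dagger$, so $\pi_{\Delta^\dagger}z\in E$. Lemma~\ref{caseA} gives $z\in E$, a contradiction.

\textbf{Case 2:} $\Delta^\dagger=\Delta$. Then $\Delta$ has no largest Archimedean class, so the first $\eps$ monomials of $z$ are coinitial in $\Delta$. Hence $z$ lies in the closure of $E_\Delta$ in the valuation topology of $\C((\Delta))$. This closure is a differential subfield, since $\delta$ is continuous, and it consists of the series $v$ with $v_{\succ\fd}\in E$ for all $\fd\in\Delta$.

Let $S$ be the partial derivative of $Q$ with respect to $\delta^rY$. It is nonzero and has lower complexity than $Q$, so $S(z)\neq0$. Differentiating $Q(z)=0$ expresses $S(z)\delta^{r+1}z$ as a polynomial in $z,\ldots,\delta^rz$ over $E_\Delta$. Moreover, $\delta(S(z)^{-1})=-S(z)^{-2}\delta S(z)$. The tuple
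\[
y\ :=\ \big(z,\,\delta z,\,\ldots,\,\delta^rz,\,S(z)^{-1}\big)
\]
therefore satisfies a system $\delta y=F(y)$ with $F$ a polynomial map over $E_\Delta$, and its entries lie in the closure of $E_\Delta$. Lemma~\ref{caseB} gives $z\in E$, again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If $\lambda$ is not an epsilon number, then $\No(\lambda)$ is not a subfield of $\No$, by Proposition~\ref{vdDE}. Suppose $\lambda=\eps$. By Corollary~\ref{omegafree}, $K$ is an $\omega$-free Liouville closed $H$-subfield of $\No$. Let $Q$ be a differential polynomial of Newton degree $1$ over $K$. As $\widehat K$ is an immediate extension of $K$, the Newton degree of $Q$ over $\widehat K$ is also $1$, so $Q$ has a zero $y\preceq1$ in $\widehat K$. By Proposition~\ref{closed}, $y\in E\cap\widehat K=K$. Thus $K$ is newtonian, and by Fact~\ref{ADH}(iii) it is an elementary substructure of $\No$.
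\end{proof}

\begin{proof}[Proof of Corollary~\ref{maincor}]
A zero of $P$ in $\No$ generates a differentially algebraic $H$-field extension of $K$ with constant field $\R$. By Fact~\ref{ADH}(iii), this extension is $K$ itself.
\end{proof}

Corollary~\ref{maincor} bounds the birthday of a solution by the next epsilon number, and our proof does not say how far below that bound it must lie. We end with the following

\begin{openquestion}
Is there a natural number $n$ such that, whenever the coefficients of a nonzero differential polynomial have birthdays less than an infinite ordinal $\alpha$, its surreal zeros have birthdays less than the result of applying $\beta\mapsto\omega^\beta$ to $\alpha+1$ a total of $n$ times?
\end{openquestion}

\end{document}
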